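\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{microtype,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\title{Recognising K\"ahler--Einstein Fano manifolds is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable. We prove that deciding this property is \#P-hard under polynomial-time Turing reductions, and that the same is true of K-semistability. In particular both problems are NP-hard, and neither lies in the polynomial hierarchy unless the hierarchy collapses. The reduction is from counting independent sets. All manifolds that it produces are cut out of smooth toric varieties by one fixed equation, and on this family both problems are Turing complete for PP.
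\end{abstract}

\section{Introduction}
A Fano manifold is a smooth complex projective variety $X$ with ample anticanonical bundle $-K_X$. The Calabi problem asks which Fano manifolds admit a K\"ahler--Einstein metric. It has an algebraic answer, but that answer has proved difficult to apply to a given manifold. This paper concerns the question whether any criterion for the existence of the metric can be checked efficiently.

\paragraph{K-stability}
By the work of Chen, Donaldson and Sun \cite{CDS}, Tian \cite{Tian} and Berman \cite{Berman}, a Fano manifold admits a K\"ahler--Einstein metric if and only if it is K-polystable. The weaker property of K-semistability is equivalent to the inequality $\delta(X)\geq 1$ for the stability threshold $\delta(X)$, see \cite{FO,BJ}. Both properties quantify over infinitely many degenerations of $X$, and even in dimension three they are verified family by family \cite{Calabi}.

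\paragraph{Explicit criteria}
More can be said when $X$ has many symmetries. Wang and Zhu \cite{WZ} showed that a toric Fano manifold is K\"ahler--Einstein precisely when the barycentre of its moment polytope is the origin. For bundles with toric fibres the barycentre has to be taken with respect to a polynomial weight \cite{KS,PS}; see \cite{AJL} for more general fibres. Delcroix \cite{Delcroix} extended the barycentre criterion to all spherical varieties, where it involves inequalities as well as equations. He found K-unstable examples among the blow-ups of quadrics \cite{DelcroixExamples} and studied how stability depends on the weight \cite{DelcroixWeight}.

\paragraph{Computational complexity}
We know of no earlier hardness result for the Calabi problem. The nearest results concern general polytopes, whose volume \cite{DF} and barycentre \cite{Rademacher} are \#P-hard to compute. There are two obstacles to transferring them. The polytopes of Fano manifolds are very special, since each dimension contains only finitely many deformation families \cite{KMM}. Moreover, the existence of a metric is a single bit, which compares the barycentre with a point that we are not free to choose.

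Our main result, Theorem~\ref{thm:main}, is that this bit is nevertheless \#P-hard to determine when the dimension is part of the input. Together with Toda's theorem \cite{Toda}, this rules out more than a fast algorithm. Unless the polynomial hierarchy collapses, neither the existence nor the non-existence of a K\"ahler--Einstein metric has a certificate that can always be checked in polynomial time.

\paragraph{The reduction}
In Section~\ref{sec:family} we construct Fano bundles over products of projective spaces. Their fibres contain one of Delcroix's blown-up quadrics as a factor, and their stability is decided by the sign of one integral. In Section~\ref{sec:integration} we show that the exact values of closely related integrals count independent sets, using polynomial interpolation in the manner of Valiant \cite{Valiant}. Section~\ref{sec:hard} passes from signs to values. The idea of recovering a partition function by searching for a change of sign is taken from Goldberg and Jerrum \cite{GJ}. To carry it out with Fano manifolds we need modifications that have an exponentially small effect but add only polynomially many dimensions.

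\section{Definitions and notation}

\subsection{The decision problems}
We describe a Fano manifold as a hypersurface in a smooth projective toric variety. The toric variety is written as the quotient of an open subset of $\C^M$ by a torus. The input consists of the weight matrix of the torus, the groups of coordinates that may not vanish simultaneously, and the equation of the hypersurface. All integers may be written in unary.

\begin{verse}
\textsc{K\"ahler--Einstein}\\
\textbf{Input:} A Fano manifold $X$.\\
\textbf{Question:} Does $X$ admit a K\"ahler--Einstein metric?
\end{verse}

\begin{verse}
\textsc{K-Semistability}\\
\textbf{Input:} A Fano manifold $X$.\\
\textbf{Question:} Is $X$ K-semistable?
\end{verse}

Every variety in our reduction is smooth and Fano, so none of the difficulty comes from testing these two properties. Hardness always refers to deterministic polynomial-time Turing reductions. Constants implied by $O(\cdot)$ are absolute.

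\subsection{Spherical varieties}
Let a connected reductive group $G$ act on a Fano manifold $X$, and give $R_d=H^0(X,-dK_X)$ its natural $G$-action. The manifold is \emph{spherical} if no $R_d$ contains an irreducible representation twice. Write $V_\lambda$ for the irreducible representation with highest weight $\lambda$. The \emph{moment polytope} $\Delta$ is the closure of $\{\lambda/d \mid d\geq1,\ V_\lambda\subseteq R_d\}$.

Let $\Phi$ be the set of positive roots that are not orthogonal to $\Delta$, and let $2\rho_X$ be their sum. We denote by $\operatorname{bar}(X)$ the barycentre of $\Delta$ for the density $\prod_{\alpha\in\Phi}\langle\alpha,\cdot\rangle$. Finally, let $\Xi$ be the cone spanned by the spherical roots, that is, the negative of the dual of the valuation cone. It is the closed convex cone generated by the differences $\lambda+\mu-\nu$ for which $V_\nu$ occurs in a product $V_\lambda\cdot V_\mu$ inside the ring $\bigoplus_d R_d$, see \cite[Section 5]{Knop}.

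\begin{theorem}[Delcroix \cite{Delcroix}, using \cite{DS}]\label{thm:delcroix}
A spherical Fano manifold $X$ is K-semistable if and only if $\operatorname{bar}(X)-2\rho_X\in\Xi$. It admits a K\"ahler--Einstein metric if and only if $\operatorname{bar}(X)-2\rho_X$ lies in the relative interior of $\Xi$.
\end{theorem}

\subsection{Systems of linear forms}
For an integer $k\geq1$ put
\[
w_k(x)=\Bigl(1-\frac{x^2}{(k+1)^2}\Bigr)^k .
\]
The variable $t$ always ranges over $[-5,5]$. Unless other limits are shown, the variables $y$ and $z$, with or without subscripts, are integrated over $[-1,1]$.

\begin{definition}
A \emph{system} $S$ consists of variables $y_1,\dots,y_n$ and a list of pairs $(\ell_j,k_j)$, $1\leq j\leq J$, in which repetitions are allowed. Here $k_j$ is a positive integer and $\ell_j$ is a linear form in $t,y_1,\dots,y_n$ with integer coefficients such that $|\ell_j|\leq k_j$ on $[-5,5]\times[-1,1]^n$. The \emph{size} of $S$ is $n+\sum_j k_j$. We set
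\[
W_S(t,y)=\prod_{j=1}^J w_{k_j}(\ell_j(t,y)),\qquad V_S(t)=\int W_S(t,y)\,dy .
\]
The system is \emph{closed} if $t$ occurs in none of the forms. In that case $V_S$ is a rational number, denoted by $Z(S)$. A closed system is \emph{basic} if all $k_j$ are at most $2$.
\end{definition}

On the box we have $0<W_S\leq1$ and $W_S(-t,-y)=W_S(t,y)$. Thus $V_S$ is an even polynomial that is positive on $[-5,5]$.

If an even function $p(x)$ is a smooth function of $x^2$, then its \emph{slope} is its derivative with respect to $x^2$.

\section{A family of Fano manifolds}\label{sec:family}

\subsection{The manifolds}
Let $Q\subset\PP^6$ be the smooth quadric $x_1^2+\dots+x_5^2=UV$, and let $Y$ be its blow-up along the smooth subquadric $Q'=Q\cap\{U=V=0\}$. Write $H$ for the hyperplane class and $E$ for the exceptional divisor. The class $-K_Y=5H-E=4H+(H-E)$ is the restriction of an ample class under the embedding $Y\subset Q\times\PP^1$, so $Y$ is Fano.

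\begin{construction}
Let $S$ be a system and put $F=Y\times(\PP^1)^n$. The torus $\TT=(\C^*)^{n+1}$ acts on $F$. Its first factor acts by $(U,V)\mapsto(\tau U,\tau^{-1}V)$, and its other factors act in the standard way on the $n$ projective lines. We read the coefficient vector of $\ell_j$ as a one-parameter subgroup of $\TT$. Define
\[
X_S=\Bigl(F\times\prod_{j,\pm}(\C^{k_j+1}\setminus\{0\})\Bigr)\Big/(\C^*)^{2J},
\]
where the factor of $(\C^*)^{2J}$ with index $(j,\pm)$ scales the vector with that index and acts on $F$ through $\pm\ell_j$.
\end{construction}

The variety $X_S$ is a locally trivial $F$-bundle over $P=\prod_{j,\pm}\PP^{k_j}$. It is therefore smooth, of dimension $5+n+2\sum_jk_j$. The blow-up of $\PP^6$ along $U=V=0$ is toric, with coordinates $x_1,\dots,x_5,u,v,e$ where $U=eu$ and $V=ev$. Applying the construction to this blow-up in place of $Y$ gives a smooth projective toric variety, in which $X_S$ is the hypersurface
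\[
x_1^2+\dots+x_5^2=e^2uv .
\]
The weights are $0$, $\pm1$ and the coefficients of the forms $\pm\ell_j$. The groups of coordinates that may not vanish are $(u,v)$, $(x_1,\dots,x_5,e)$, and those of the individual projective lines and factors of $P$. Hence a description of $X_S$ can be produced in time polynomial in the size of $S$.

\begin{lemma}\label{lem:criterion}
Put $\sigma(t)=\min\{4,5-|t|\}$ and
\[
h(t)=\int_0^{\sigma(t)}(s-3)s^3\,ds=\sigma(t)^4\Bigl(\frac{\sigma(t)}5-\frac34\Bigr).
\]
For every system $S$, the manifold $X_S$ is Fano. It is K-semistable if and only if $\int hV_S\,dt\geq0$, and it is K\"ahler--Einstein if and only if $\int hV_S\,dt>0$.
\end{lemma}

\begin{proof}
We begin with the sections on the fibre. Let $\mathcal H_s$ be the space of harmonic forms of degree $s$ in $x_1,\dots,x_5$. It is the irreducible representation of $\SO_5$ with highest weight $s\omega$, where $\omega$ is the highest weight of $\C^5$. The homogeneous coordinate ring of $Q$ is $\bigoplus_{p,q,s\geq0}U^pV^q\mathcal H_s$. A nonzero harmonic form does not vanish identically on $Q'$, and $U,V$ are normal coordinates to $Q'$. So the order of a section along $Q'$ is the least $p+q$ that occurs in it, and $H^0(Y,-dK_Y)$ consists of the summands with $p+q+s=5d$ and $p+q\geq d$.

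Let the first factor of $\TT$ act on such a summand with weight $p-q$. Up to replacing the torus parameter by its inverse, this is the natural action. Indeed, two linearisations differ by a character, and the involution exchanging $U$ and $V$ forces the natural weights to be symmetric about zero. Consequently
\[
H^0(F,-dK_F)=\bigoplus_{(s,\chi)}\mathcal H_s\otimes\C_\chi ,
\]
where the sum is over $s\in\Z$ and $\chi=(\chi_0,\dots,\chi_n)\in\Z^{n+1}$ with
\[
0\leq s\leq4d,\qquad |\chi_0|\leq5d-s,\qquad \chi_0\equiv5d-s \pmod 2,\qquad |\chi_i|\leq d\quad(i\geq1).
\]

Now let $\pi\colon X_S\to P$ be the projection. We have $-K_{X_S}=-K_{X_S/P}-\pi^*K_P$. Hence $\pi_*\mathcal O(-dK_{X_S})$ is a direct sum of line bundles, and those belonging to $(s,\chi)$ have degrees $d(k_j+1)\pm\ell_j(\chi)$ on the two factors $\PP^{k_j}$. These degrees are positive because $|\ell_j(\chi)|\leq dk_j$. When $-dK_F$ is very ample, $X_S$ embeds in the projectivisation of this ample vector bundle, with $\mathcal O(1)$ restricting to $-dK_{X_S}$. Thus $X_S$ is Fano.

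The group $G=\SO_5\times\TT\times\prod_{j,\pm}\SL_{k_j+1}$ acts on $X_S$, and
\[
R_d=\bigoplus_{(s,\chi)}\mathcal H_s\otimes\C_\chi\otimes\bigotimes_{j,\pm}\Sym^{d(k_j+1)\pm\ell_j(\chi)}(\C^{k_j+1})^* .
\]
The summands are irreducible and pairwise non-isomorphic, so $X_S$ is spherical. Its moment polytope is identified affinely with
\[
\Delta=\{(s,t,y)\mid 0\leq s\leq4,\ |t|\leq5-s,\ |y_i|\leq1\}.
\]
The set $\Phi$ contains three roots of $\SO_5$, with sum $3\omega$. It also contains $k_j$ roots of each factor $\SL_{k_j+1}$, whose sum is $k_j+1$ times the highest weight of $(\C^{k_j+1})^*$. It follows that $2\rho_{X_S}$ is the point $(3,0,0)$. The density is proportional to
\[
s^3\prod_{j,\pm}(k_j+1\pm\ell_j(t,y))^{k_j},
\]
and hence to $s^3W_S(t,y)$.

On $Q$ we have $\mathcal H_s\cdot\mathcal H_{s'}\subseteq\bigoplus_{i\geq0}(UV)^i\mathcal H_{s+s'-2i}$, and $i=1$ occurs for $s=s'=1$. In all other tensor factors the highest weights simply add under multiplication. So $\Xi$ is the ray spanned by $\omega$.

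By the symmetry $(t,y)\mapsto(-t,-y)$, the barycentre has the form $(\bar s,0,0)$. The number $\bar s-3$ has the sign of $\int_\Delta(s-3)s^3W_S=\int hV_S\,dt$, and Theorem~\ref{thm:delcroix} gives both equivalences.
\end{proof}

\begin{example}\label{ex:empty}
For the empty system we have $X_S=Y$ and
\[
\frac12\int h\,dt=\frac{64}5+\int_0^4\Bigl(\frac{\sigma^5}5-\frac{3\sigma^4}4\Bigr)d\sigma=\frac{64}5-\frac{256}{15}<0 .
\]
This recovers the K-instability of $Y$ from \cite{DelcroixExamples}.
\end{example}

\subsection{The distance to stability}
Put $a_0=25/16$. The function $h$ is positive for $t^2<a_0$ and negative for $a_0<t^2<25$. In particular,
\begin{equation}\label{eq:sign}
h(t)(a_0-t^2)\geq0 .
\end{equation}
If $V$ is positive and continuous on $[-5,5]$, then $\lambda\mapsto\int hVe^{\lambda(a_0-t^2)}dt$ therefore increases strictly from $-\infty$ to $\infty$. We write $\Lambda(V)$ for its zero, and abbreviate $\Lambda(S)=\Lambda(V_S)$.

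By Lemma~\ref{lem:criterion}, the manifold $X_S$ is K\"ahler--Einstein if $\Lambda(S)<0$ and is not K-semistable if $\Lambda(S)>0$. Example~\ref{ex:empty} shows that the constant $\lambda_0=\Lambda(1)$ is positive.

\begin{lemma}\label{lem:shift}
If $p$ is even with slope in $[\alpha,\beta]$ on $[-5,5]$, then $\alpha\leq\Lambda(V)-\Lambda(Ve^{-p})\leq\beta$.
\end{lemma}

\begin{proof}
Let $q(t)=p(t)-p(5/4)-\alpha(t^2-a_0)$. Then $q\leq0$ where $h>0$ and $q\geq0$ where $h<0$, so $he^{-q}\geq h$. With $\lambda=\Lambda(V)$ we obtain
\[
\int hVe^{-p}e^{(\lambda-\alpha)(a_0-t^2)}dt=e^{-p(5/4)}\int he^{-q}Ve^{\lambda(a_0-t^2)}dt\geq0 .
\]
This means that $\Lambda(Ve^{-p})\leq\lambda-\alpha$. With $\beta$ in place of $\alpha$ all inequalities are reversed.
\end{proof}

\section{Integration is hard}\label{sec:integration}

The intermediate problem in our reduction is the following.
\begin{verse}
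\textsc{Integration}\\
\textbf{Input:} A basic system $S$.\\
\textbf{Output:} The rational number $Z(S)$.
\end{verse}

We reduce from counting independent sets in graphs of maximum degree at most $3$, which is \#P-complete \cite{Greenhill}. Let $\Gamma$ be such a graph, with vertices $1,\dots,n$. Define
\[
\kappa(x,y)=w_2(x+y)\,w_2(x-y),\qquad
P_\Gamma(y)=\prod_{ij\in E(\Gamma)}\kappa(y_i,y_j)\prod_{i=1}^n\kappa(y_i,0)^{3-\deg(i)} .
\]
This is a polynomial in $y_1^2,\dots,y_n^2$, of degree at most $12$ in each of them. Replace each monomial $\prod_{i=1}^n y_i^{2d_i}$ by $\prod_{i=1}^n\mu_{d_i}$. The result is a homogeneous polynomial $\Psi_\Gamma(\mu_0,\dots,\mu_{12})$ of degree $n$. If the $\mu_d$ are the even moments of a measure on the line, then $\Psi_\Gamma(\mu)$ is the integral of $P_\Gamma$ for the $n$-fold product of that measure.

\begin{lemma}\label{lem:independent}
Let $\mu^*$ be the vector of even moments of the measure with mass $1$ at $0$ and mass $(4/3)^{12}$ at $3/2$. Then $\Psi_\Gamma(\mu^*)$ is the number of independent sets of $\Gamma$.
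\end{lemma}

\begin{proof}
We have $\kappa(0,0)=1$, $\kappa(0,3/2)=\kappa(3/2,0)=(3/4)^4$ and $\kappa(3/2,3/2)=0$. Consider the point with $y_i=3/2$ for $i\in I$ and $y_i=0$ otherwise. It has mass $(4/3)^{12|I|}$. The value of $P_\Gamma$ there is $(3/4)^{12|I|}$ if $I$ is independent, and $0$ if it is not.
\end{proof}

The point $3/2$ lies outside our interval of integration, so we reach $\mu^*$ by interpolation. For $z=(z_1,\dots,z_{12})$ and $0\leq d\leq12$, define the fixed polynomials
\[
\mu_d(z)=\int y^{2d}\prod_{l=1}^{12}\kappa(z_l,y)\,dy .
\]

\begin{lemma}\label{lem:dense}
If $\Psi$ is a homogeneous polynomial and $\Psi(\mu_0(z),\dots,\mu_{12}(z))$ vanishes identically, then $\Psi=0$.
\end{lemma}

\begin{proof}
For a large complex number $x$ and $u=x^{-2}$ we have
\[
\frac{\kappa(x,y)}{\kappa(x,0)}=\Bigl(1-\frac{y^2}{(x-3)^2}\Bigr)^2\Bigl(1-\frac{y^2}{(x+3)^2}\Bigr)^2=\exp\sum_{j\geq1}u^jq_j(y^2),
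\]
where $q_j$ is a polynomial of degree $j$ with leading coefficient $-4/j$. Put $q_0=1$, $u_l=z_l^{-2}$ and $\pi_j=\sum_lu_l^j$. The vector $\mu(z)$ is then a nonzero multiple of the vector $\tilde\mu$ with entries
\[
\tilde\mu_d=\int y^{2d}\exp\Bigl(\sum_{j\geq1}\pi_jq_j(y^2)\Bigr)dy .
\]
This is a symmetric holomorphic function of $(u_1,\dots,u_{12})$ near the origin, and thus a holomorphic function of $\pi=(\pi_1,\dots,\pi_{12})$ near the origin. For $1\leq j\leq12$, its part of degree $j$ in the $u_l$ is $\pi_j\int y^{2d}q_j(y^2)\,dy$ plus multiples of products of at least two power sums.

The map $(c,\pi)\mapsto c\,\tilde\mu(\pi)$ therefore has Jacobian matrix $\bigl(\int y^{2d}q_j(y^2)\,dy\bigr)_{0\leq d,j\leq12}$ at $(1,0)$. This is the matrix of inner products between two bases of the even polynomials of degree at most $24$, so it is invertible. The image of the map thus contains an open subset of $\C^{13}$. By homogeneity and continuity, $\Psi$ vanishes on this image.
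\end{proof}

\begin{theorem}\label{thm:integration}
The \textsc{Integration} problem is \#P-hard.
\end{theorem}

\begin{proof}
The polynomial
\[
A(z)=\Psi_\Gamma(\mu(z))=\int P_\Gamma(y)\prod_{i=1}^n\prod_{l=1}^{12}\kappa(z_l,y_i)\,dy
\]
lies in the space of polynomials in $z_1^2,\dots,z_{12}^2$ that have degree at most $4n$ in each of them. The products $\prod_lw_1(z_l)^{j_l}$ with $0\leq j_l\leq4n$ form a basis of this space. The inner product of $A$ with such a product, taken over $[-1,1]^{12}$, equals $Z(S)$ for an explicit basic system $S$ of size $O(n)$. So $(4n+1)^{12}$ calls to \textsc{Integration}, followed by linear algebra over the rationals, determine $A$.

The identity $\Psi_\Gamma(\mu(z))=A(z)$ is a linear system of polynomial size for the $\binom{n+12}{12}$ coefficients of $\Psi_\Gamma$. Its solution is unique by Lemma~\ref{lem:dense}. We solve it and apply Lemma~\ref{lem:independent}.
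\end{proof}

\section{K-stability is hard}\label{sec:hard}

A \emph{stability oracle} is a procedure that takes a system $S$, answers yes if $\Lambda(S)<0$, and answers no if $\Lambda(S)>0$. It may give either answer if $\Lambda(S)=0$. Each of our two decision problems, applied to $X_S$, provides such an oracle. We will use it to solve \textsc{Integration}.

\subsection{Small perturbations}
Let $k\geq6$. For a positive even function $f$ on $[-1,1]$ and $|x|\leq5$, put
\[
(T_kf)(x)=\int w_k(x+z)f(z)\,dz=\int M_k(x^2,z^2)f(z)\,dz ,
\]
where the polynomial $M_k$ is defined by $M_k(x^2,z^2)=\frac12\bigl(w_k(x+z)+w_k(x-z)\bigr)$. The function $T_kf$ is again positive and even.

\begin{lemma}\label{lem:kernel}
As $k\to\infty$ we have, uniformly for $0\leq a\leq25$ and $0\leq b\leq1$,
\begin{gather*}
M_k(a,b)=1+O(k^{-1}),\qquad \partial_a\partial_b\log M_k=2k^{-2}+O(k^{-3}),\\
\partial_a\log M_k=-k^{-1}+O(k^{-2}),\qquad \partial_b\log M_k=-k^{-1}+O(k^{-2}).
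\end{gather*}
\end{lemma}

\begin{proof}
Write $w_k(x)=\sum_i(-1)^ic_ix^{2i}$, where $c_i=\binom ki(k+1)^{-2i}\leq k^{-i}/i!$. Then
\[
M_k=1-c_1(a+b)+c_2(a^2+6ab+b^2)-\cdots,
\]
with $c_1=k^{-1}+O(k^{-2})$ and $c_2=\frac12k^{-2}+O(k^{-3})$. For $i\geq3$, the $i$th term and its derivatives $\partial_a$, $\partial_b$ and $\partial_a\partial_b$ are at most $i^2\,36^ic_i$ in absolute value. Together these terms contribute $O(k^{-3})$.

Thus $M_k=1+O(k^{-1})$, both first derivatives of $M_k$ are $-k^{-1}+O(k^{-2})$, and $\partial_a\partial_bM_k=3k^{-2}+O(k^{-3})$. The estimates for $\log M_k$ follow.
\end{proof}

For an even function $p$ on $[-1,1]$, define its \emph{mean slope} to be $\Cov(p(z),z^2)/\Var(z^2)$, where $z$ is uniformly distributed. We use the formula
\begin{equation}\label{eq:cov}
\Cov(\varphi,\psi)=\tfrac12\,\E\bigl[(\varphi(z)-\varphi(z'))(\psi(z)-\psi(z'))\bigr],
\end{equation}
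in which $z'$ is an independent copy of $z$. It shows that the mean slope lies between the least and the greatest slope.

\begin{lemma}\label{lem:transfer}
There are integers $C\geq2$ and $k_0\geq6$, with $k_0^2\geq2C$, such that the following hold for all $k\geq k_0$ and all even polynomials $f,\tilde f$ that are positive on $[-1,1]$.
\begin{enumerate}
\item[(a)] On $[-5,5]$, the functions $-\log w_k$ and $-\log T_kf$ have slope in $[1/(2k),2/k]$.
\item[(b)] Suppose that on $[-1,1]$ the functions $-\log f$ and $-\log\tilde f$ have slope in $[0,1]$, and that $p=\log(f/\tilde f)$ has non-negative slope and mean slope $\eta$. Then on $[-5,5]$ the function $\log(T_kf/T_k\tilde f)$ has slope in $[\eta/(Ck^2),\,C\eta/k^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, for large $k$ both $-\partial_a\log M_k$ and $-\partial_b\log M_k$ lie in $[1/(2k),2/k]$, and $\partial_a\partial_b\log M_k$ lies in $[k^{-2},3k^{-2}]$. We have $w_k(x)=M_k(x^2,0)$, and the slope of $-\log T_kf$ is an average of values of $-\partial_a\log M_k$. This proves (a).

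For (b), let $0\leq\theta\leq1$ and consider the probability measure on $[-1,1]$ with density proportional to $M_k(a,z^2)f(z)e^{-\theta p(z)}$. Differentiating the logarithm of the normalising constant with respect to $\theta$ gives, for $a=x^2$,
\[
\log\frac{T_kf(x)}{T_k\tilde f(x)}=\int_0^1\E_{\theta,a}[p]\,d\theta .
\]
The slope that we want to estimate is therefore
\[
\int_0^1\Cov_{\theta,a}\bigl(p,\ \partial_a\log M_k(a,z^2)\bigr)\,d\theta .
\]
Since $fe^{-\theta p}=f^{1-\theta}\tilde f^{\theta}$, the logarithm of the density varies by at most $2$. The density is thus within a factor $e^2$ of the uniform one.

Apply \eqref{eq:cov}. Its integrand lies between $k^{-2}$ and $3k^{-2}$ times the non-negative quantity $(p(z)-p(z'))(z^2-z'^2)$. The uniform variance of $z^2$ is $4/45$, so the covariance lies between $\frac4{45}e^{-4}\eta k^{-2}$ and $\frac{12}{45}e^4\eta k^{-2}$. We may take $C=1000$, and then choose $k_0$ large enough.
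\end{proof}

\begin{construction}
Put $f_0=1$ and $\tilde f_0=w_1$, and define $f_{i+1}=T_{k_0}f_i$ and $\tilde f_{i+1}=T_{k_0}\tilde f_i$. Let $m\geq k_0$. A \emph{switch of level $i$} consists of new variables $z_0,\dots,z_i$ and the pairs
\[
(z_0+z_1,k_0),\ \dots,\ (z_{i-1}+z_i,k_0),\ (z_i+t,m).
\]
Adding it to a system multiplies $V_S$ by $T_mf_i$. We \emph{turn on} the switch by adding the pair $(z_0,1)$, which replaces this factor by $T_m\tilde f_i$.
\end{construction}

\begin{lemma}\label{lem:switch}
Let $\eta_i$ be the mean slope of $\log(f_i/\tilde f_i)$. Then
\[
\frac14\leq\eta_0\leq\frac13,\qquad \frac{\eta_i}{Ck_0^2}\leq\eta_{i+1}\leq\frac{\eta_i}2 .
\]
Turning on a switch of level $i$ lowers $\Lambda$ by an amount in $[\eta_i/(Cm^2),\,C\eta_i/m^2]$, whatever the rest of the system is.
\end{lemma}

\begin{proof}
The slope of $-\log w_1(z)$ is $1/(4-z^2)$, which gives the bounds on $\eta_0$. By induction, using both parts of Lemma~\ref{lem:transfer}, each pair $f_i,\tilde f_i$ satisfies the hypotheses of part (b). That part with $k=k_0$ gives the bounds on $\eta_{i+1}$. With $k=m$ and Lemma~\ref{lem:shift}, it gives the last statement.
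\end{proof}

\subsection{From signs to values}
Let $S_0$ be a closed system and $z$ one of its variables. The \emph{marginal} of $z$ is the polynomial $f(z)$ obtained by integrating $W_{S_0}$ over all the other variables. It is even and positive on $[-1,1]$. The next lemma uses the oracle to find a very accurate linear relation for this unknown polynomial.

\begin{lemma}\label{lem:relation}
Given $S_0$, $z$ and an integer $N\geq1$, a stability oracle lets us compute, in time polynomial in $N$ and the size of $S_0$, an even polynomial $g$ with rational coefficients such that
\begin{enumerate}
\item[(a)] $\bigl|\int fg\,dz\bigr|=O(N^22^{-N})\int f\,dz$, where $f$ is the marginal of $z$;
\item[(b)] $g(z)=z^2-\theta+O(1/N)$ on $[-1,1]$, for some real number $\theta=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the integer $r=C^3k_0^2+1$. Let $m=cN$, where $c$ is a sufficiently large integer constant. In particular we require $m\geq k_0$ and $2(r(N+1)+1)/m<\lambda_0$.

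Add to $S_0$ the pair $(z+t,m)$, together with $r$ switches of each level $0,\dots,N$, all turned off. By Lemmas~\ref{lem:shift} and~\ref{lem:transfer}(a), the resulting system has $0<\Lambda\leq\lambda_0$.

We now lower $\Lambda$ in rounds. In each round we repeat one kind of step and consult the oracle after every step. At the first yes we undo the last step and end the round. At that moment $\Lambda$ is non-negative, and it is at most the decrease caused by the undone step.
\begin{itemize}
\item In a preliminary round, a step adds the pair $(t,m^2)$. This lowers $\Lambda$ by an amount in $[1/(2m^2),2/m^2]$. The round therefore ends with at most $2\lambda_0m^2$ of these pairs in place and with $0\leq\Lambda\leq2/m^2$.
\item In round $i$, for $i=0,\dots,N$, a step turns on a switch of level $i$. By Lemma~\ref{lem:switch}, turning on all $r$ of them would lower $\Lambda$ by at least $r\eta_i/(Cm^2)$. This exceeds $2/m^2$ if $i=0$, and it exceeds $C\eta_{i-1}/m^2$ if $i\geq1$. By induction on $i$, the answer yes does occur, and the round ends with $0\leq\Lambda\leq C\eta_i/m^2$.
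\end{itemize}
This takes $O(N^2)$ queries and increases the size of the system by $O(N^4)$. The final system $S$ satisfies $0\leq\Lambda(S)\leq2^{-N}$.

Up to a positive constant we have $V_S=B\cdot T_mf$, where $B$ is the product of the factors coming from the switches and from the pairs $(t,m^2)$, normalised by $B(0)=1$. The polynomials $f_i$ and $\tilde f_i$ have degree at most $2k_0$ and coefficients of $O(i+1)$ bits, so we can compute $B$ exactly in polynomial time. By Lemma~\ref{lem:transfer}(a), the slope of $-\log B$ lies in $[0,5\lambda_0]$. Hence $e^{-125\lambda_0}\leq B\leq1$. By \eqref{eq:sign}, the rational number
\[
I=\int h(t)(a_0-t^2)B(t)\,dt
\]
is at least a positive absolute constant. Our output is the polynomial
\[
g(z)=-\frac{m^2}{2I}\int h(t)B(t)M_m(t^2,z^2)\,dt .
\]

We have $\int hB\,(T_mf)\,e^{-\Lambda(S)t^2}dt=0$ and $0<T_mf\leq\int f\,dz$. It follows that
\[
\Bigl|\int hB\,(T_mf)\,dt\Bigr|=O(2^{-N})\int f\,dz .
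\]
Multiplying by $m^2/(2I)$ gives (a).

For (b), write $b=z^2$ and $g(z)=M_m(a_0,b)\,\gamma(b)$. Differentiating under the integral sign, we find
\[
\gamma'(b)=-\frac{m^2}{2I}\int hB\,\frac{M_m(t^2,b)}{M_m(a_0,b)}\bigl(\partial_b\log M_m(t^2,b)-\partial_b\log M_m(a_0,b)\bigr)dt .
\]
By Lemma~\ref{lem:kernel}, the integrand equals $2m^{-2}hB\,(t^2-a_0)(1+O(1/m))$. The function $hB\,(t^2-a_0)$ does not change sign and has integral $-I$, so $\gamma'(b)=1+O(1/m)$. With $\theta=-\gamma(0)$ this gives
\[
g(z)=(1+O(1/m))\,(z^2-\theta+O(1/m)).
\]
Since $f$ is positive, (a) shows that $g$ takes a value of size $O(1)$ somewhere on $[-1,1]$. Hence $\theta=O(1)$, and (b) follows.
\end{proof}

For a basic system $S$, let $\E_S$ denote expectation for the probability density $W_S/Z(S)$ on $[-1,1]^n$.

\begin{lemma}\label{lem:moments}
Let $S$ be a basic system and let $\ell$ be an integral linear form in its variables with $|\ell|\leq2$ on $[-1,1]^n$. With a stability oracle we can compute $\E_S[\ell^2]$ and $\E_S[\ell^4]$ up to an error $O(N^22^{-N})$, in time polynomial in $N$ and the size of $S$.
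\end{lemma}

\begin{proof}
We may assume that $N$ exceeds any given constant. Add a new variable $z$ and the pair $(z+\ell,3)$. Let $f$ be the marginal of $z$, scaled so that $\int f\,dz=1$. The odd moments of $\ell$ vanish by symmetry, so $f$ is proportional to
\begin{equation}\label{eq:marginal}
\E_S\bigl[(16-(z+\ell)^2)^3\bigr]=-z^6+(48-15\,\E_S[\ell^2])z^4+(288\,\E_S[\ell^2]-15\,\E_S[\ell^4]-768)z^2+\text{const}.
\end{equation}
The left side lies between $7^3$ and $16^3$. The leading coefficient of $f$ is therefore bounded away from zero, and it suffices to approximate the coefficients of $f$.

For $j=0,1,2$, add $j$ copies of the pair $(z,1)$. The marginal becomes a multiple of $fw_1^j$. Lemma~\ref{lem:relation} gives a polynomial $g_j=z^2-\theta_j+O(1/N)$ with $\theta_j=O(1)$ and $\int fw_1^jg_j\,dz=O(N^22^{-N})$. On the four-dimensional space of even polynomials of degree at most $6$, consider the linear map
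\[
L(p)=\Bigl(\int p\,dz,\ \int pg_0\,dz,\ \int pw_1g_1\,dz,\ \int pw_1^2g_2\,dz\Bigr).
\]
We know its matrix exactly, and $L(f)=(1,0,0,0)+O(N^22^{-N})$.

Let $L_0$ be the map obtained by replacing each $g_j$ by $z^2-\theta_j$. The polynomials $1$ and $w_1^j\,(z^2-\theta_j)$ have degrees $0,2,4,6$, so they form a basis of the same space, and $L_0$ is invertible. As the $\theta_j$ range over a fixed compact set, $\|L_0^{-1}\|=O(1)$. Since $\|L-L_0\|=O(1/N)$, the map $L$ also has a bounded inverse for large $N$. Thus $L^{-1}(1,0,0,0)$ approximates $f$ with the required accuracy, and we read off both moments from \eqref{eq:marginal}.
\end{proof}

\subsection{\#P-hardness}

\begin{lemma}\label{lem:exact}
With a stability oracle, \textsc{Integration} can be solved in polynomial time.
\end{lemma}

\begin{proof}
Let $S$ be a basic system with $n$ variables and $J$ pairs. Let $S_j$ have the same variables and the first $j$ pairs. Then
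\[
Z(S)=2^n\prod_{j=1}^J\E_{S_{j-1}}[w_{k_j}(\ell_j)].
\]
Each factor lies in $(0,1]$. As $k_j\leq2$, it is an affine function, with bounded coefficients, of the second and fourth moments of $\ell_j$. Lemma~\ref{lem:moments} therefore yields $Z(S)$ up to an error $O(2^nJN^22^{-N})$.

The polynomial $324^JW_S$ has integer coefficients and degree at most $4J$. Hence $324^J((4J+1)!)^nZ(S)$ is an integer. A value of $N$ that is polynomial in $n$ and $J$ determines this integer to within $1/3$, and we round.
\end{proof}

\begin{theorem}\label{thm:main}
The problems \textsc{K\"ahler--Einstein} and \textsc{K-Semistability} are \#P-hard, even for the manifolds $X_S$. For these manifolds both problems belong to PP.
\end{theorem}

\begin{proof}
Either problem provides a stability oracle by Lemma~\ref{lem:criterion}. Hardness now follows from Lemma~\ref{lem:exact} and Theorem~\ref{thm:integration}.

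For the second statement, expand $W_S$ by choosing one monomial from each of its $\sum_jk_j$ quadratic factors. The contribution of each choice to $\int hV_S\,dt$ can be computed in polynomial time, and so can a common denominator for all contributions. After clearing this denominator we have to test whether an exponential sum of polynomial-time computable integers is positive, or non-negative. Both tests lie in PP.
\end{proof}

\section{Conclusion}
We have shown that the existence of a K\"ahler--Einstein metric on a Fano manifold is \#P-hard to decide, and that so is K-semistability. It follows that the stability threshold $\delta(X)$ is \#P-hard to compute. Since $\mathrm{P}^{\mathrm{PP}}=\mathrm{P}^{\#\mathrm{P}}$, Theorem~\ref{thm:main} determines the complexity of both decision problems on our family up to Turing equivalence.

The proof uses manifolds of unbounded dimension and Picard number, which lie exponentially close to the boundary between stability and instability. It does not show that $\delta(X)$ is hard to approximate within a constant factor. Nor does it cover toric Fano manifolds. For those the criterion is an equation rather than an inequality, so there is no change of sign to search for. We leave both questions open.

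\end{document}
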